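\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Bn}{B_{\rm new}}
\newcommand{\Brp}{B_{\rm RP}}
\newcommand{\tX}{\tilde X}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\sloppy

\title{Beyond the Tension Bound on the Oblivious Transfer Capacity of Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve the upper bound of Rao and Prabhakaran (2014) on the string oblivious transfer capacity of a discrete memoryless channel by subtracting a nonnegative single-letter term. The term comes from coupling the receiver's views under his two choices and then resampling the sender's input. The improvement is strict for every binary symmetric channel with crossover probability in $(0,1/5)$. On a family of erasure channels it approaches a factor of two, and the new bound is asymptotically exact. No larger factor is possible: we also give a protocol, for honest-but-curious users, which achieves at least half of the Rao--Prabhakaran bound on every channel.
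\end{abstract}

\section{Introduction}

Two users who do not trust each other can compute very few functions with information theoretic privacy if all they have is a noiseless link~\cite{Kushilevitz92}. Noise removes this obstacle. A noisy channel yields \emph{oblivious transfer} (OT)~\cite{CK88}, and OT suffices for any two-party computation~\cite{Kilian88}. In string OT, Bob selects one of two strings held by Alice and receives it. His selection stays hidden from her, and the other string stays hidden from him.

The OT capacity of a discrete memoryless channel (DMC), introduced by Nascimento and Winter~\cite{NW08}, is the longest string length obtainable per channel use. Ahlswede and Csisz\'ar~\cite{AC13} bounded it by $\max_{p(x)}\min\{I(X;Y),H(X|Y)\}$. They showed that this is tight for the erasure channel, and for generalized erasure channels that erase at least half of the time. Rao and Prabhakaran~\cite{RP14} sharpened the bound using the tension region of~\cite{PP14}. Related work includes non-asymptotic converses~\cite{TW15} and the transfer of several strings out of many~\cite{SC26}. Better protocols for the binary symmetric channel (BSC), based on repeated emulation of erasures, were given by Suda, Watanabe and Yamaguchi~\cite{SWY24} and by Suda and Watanabe~\cite{SW25}. The latter paper names the bound of~\cite{RP14} as the best available and leaves its tightness open. We know of no later improvement.

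We show that this bound is not tight, even for the BSC. Since Alice cannot tell which string Bob wants, a single view of hers can be paired with two views of Bob, one for each choice. Draw a fresh channel input from its posterior distribution given the second view. This input carries almost no information about the string known in the first view. A change of measure then bounds the rate by $I(X;Y)-I(\tX;Y)$, where $\tX$ is a letter of the fresh input. But $\tX$ is joined to $Y$ by a path of three input-output pairs of the channel, and for many channels this prevents the two from being independent. Our theorem combines this argument with the auxiliary variable of~\cite{RP14}.

Several ingredients are borrowed. The comparison of Bob's two choices underlies the converse in~\cite{AC13}. Conditional resampling is the copy technique of Zhang and Yeung~\cite{ZY98}. Running a protocol on a substitute resource, and using the product form of its transcript probabilities, is central to~\cite{TW15}. What we add is the use of these tools on the resampled input, and the single-letter term that results.

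We complement the converse with a protocol for arbitrary DMCs which does not emulate erasures. It determines the OT capacity of every DMC within a factor of two.

\section{Problem Statement}

We use the model of~\cite{RP14}. Alice holds $S=(S_0,S_1)$ and Bob holds $K$. Here $S_0,S_1\in\{0,1\}^m$ and $K\in\{0,1\}$ are uniform and mutually independent. Both users have private randomness and are honest-but-curious. Alice makes $n$ uses of a DMC $W(y|x)$ with finite alphabets $\mathcal X,\mathcal Y$, and may choose her inputs adaptively. Before, between and after these uses, the users may exchange finite messages over a noiseless link, for an almost surely finite number of rounds. The transcript $F$ records these messages and their timing.

Logarithms are binary and $h$ is the binary entropy function. For a number or bit $z$ we write $\bar z=1-z$. Distance between laws means total variation distance.

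\begin{definition}
A protocol is \emph{$(n,m,\epsilon)$ secure} if Bob's output differs from $S_K$ with probability at most $\epsilon$, and
\begin{align}
I(F,X^n;K|S_0,S_1)&\le\epsilon,\label{eq:privB}\\
I(F,Y^n;S_{\bar K}|K)&\le n\epsilon.\label{eq:privA}
\end{align}
The \emph{OT capacity} $C$ is the supremum of those $R$ for which $(n,m_n,\epsilon_n)$ secure protocols exist with $m_n/n\to R$ and $\epsilon_n\to0$.
\end{definition}

The bound of Rao and Prabhakaran is
\begin{equation}
C\le\Brp:=\max_{p(x)}\min_{Q-X-Y}\big[I(X;Q|Y)+I(X;Y|Q)\big].\label{eq:RP}
\end{equation}
We subtract the following quantity from it.

\begin{definition}\label{def:gamma}
Let $Q,X,Y$ take finitely many values. Discrete random variables $(U,Y',\tX)$, jointly distributed with them, are \emph{admissible} if
\begin{enumerate}[(i)]
\item $(Q,X,Y')$ has the same law as $(Q,X,Y)$;
\item $Q$ and $Y'$ are functions of $U$;
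\item $(\tX,U)$ has the same law as $(X,U)$, and $\tX-U-(X,Y)$ is a Markov chain.
\end{enumerate}
Let $\gamma(X;Y|Q)$ be the minimum of $I(\tX;Y|Q)$ over admissible triples. We write $\gamma(X;Y)$ when $Q$ is constant.
\end{definition}

Admissible triples exist, for instance with $Y'=Y$ and $U=(Q,Y)$. By Lemma~\ref{lem:compact} below, the minimum is attained with $|\mathcal U|\le3|\mathcal Q||\mathcal X||\mathcal Y|$. We can now state the main result.

\begin{theorem}\label{thm:upper}
For every DMC, $C\le\Bn$, where
\begin{multline}
\Bn:=\sup_{p(x)}\ \inf_{Q-X-Y}\big[I(X;Q|Y)+I(X;Y|Q)\\
-\gamma(X;Y|Q)\big].\label{eq:main}
\end{multline}
The infimum is over $Q$ with a finite alphabet, and $|\mathcal Q|\le|\mathcal X|+1$ suffices.
\end{theorem}

Since $\gamma\ge0$, we have $\Bn\le\Brp$. The second result limits how far apart the two can be.

\begin{theorem}\label{thm:lower}
Let $Y$ and $Y^*$ be conditionally independent outputs of $W$ on the same input $X$, and let $L:=\max_{p(x)}I(X;Y|Y^*)$. For every DMC,
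\[ L\le C\le\Bn\le\Brp\le2L.\]
\end{theorem}

Section~\ref{sec:ex} shows that $\Bn<\Brp$ for the BSC with any crossover probability in $(0,1/5)$. It also gives channels for which $\Brp/\Bn\to2$ and $\Bn/C\to1$.

\section{Proof of Theorem~\ref{thm:upper}}

Take an $(n,m,\epsilon)$ secure protocol, and let $P_k$ be its law given $K=k$. Because the users' private randomness is independent,
\begin{equation}
P_k(s,x^n,y^n,f)=\mathsf a(s,x^n,f)\,\mathsf b_k(y^n,f)\,W^n(y^n|x^n).\label{eq:factor}
\end{equation}
Here $\mathsf a$ is the probability that $S=s$ and that Alice, when fed Bob's messages in $f$, produces $x^n$ and her own messages in $f$. Likewise, $\mathsf b_k$ is the probability that Bob, when fed $k$, $y^n$ and Alice's messages in $f$, produces his messages in $f$. In particular, $S-(X^n,F)-Y^n$ is a Markov chain under each $P_k$.

Let $\delta$ be the distance between the laws of $(S,X^n,F)$ under $P_0$ and $P_1$. As $S$ is independent of $K$, condition~\eqref{eq:privB} says that $I(S,X^n,F;K)\le\epsilon$. Pinsker's inequality gives $\delta\le\sqrt{2\epsilon}$.

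Fix a channel $p(q|x)$. We build one probability space in five steps, each using fresh randomness.
\begin{enumerate}
\item Draw $(S,X^n,Y^n,F)$ from $P_0$.
\item Draw $Y'^n$ from $P_1(y^n|X^n,F)$, with an arbitrary fixed value where this is undefined.
\item Draw $Q^n$ from $\prod_ip(q_i|X_i)$. Put $Z=(Q^n,Y'^n,F)$.
\item Draw $\tX^n$ from the conditional law of $X^n$ given $Z$.
\item Draw $J$ uniformly from $\{1,\dots,n\}$. Put $U=(J,Z)$.
\end{enumerate}
By the Markov chain above, the law of $(S,X^n,Y'^n,F)$ is within distance $\delta$ of $P_1$. The construction has four properties.
\begin{enumerate}[(a)]
\item The string that Bob learns under one choice is hidden under the other:
\[ I(X^n;Y^n|Y'^nF)\ge m(1-2\epsilon-\delta)-2n\epsilon-2.\]
\item Revealing $Q^n$ has a single-letter cost:
\[ I(X^n;Q^n|Y'^nF)\le n[H(Q_J|Y'_J)-H(Q_J|X_J)].\]
\item The remaining information is controlled by the resampled input:
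\[ I(X^n;Y^n|Z)\le n[H(Y_J|\tX_JQ_J)-H(Y_J|X_J)].\]
\item Relative to $(Q_J,X_J,Y_J)$, the triple $(U,Y'_J,\tX_J)$ satisfies (ii) and (iii), and the two laws in (i) are within distance $2\delta$.
\end{enumerate}
To pass to the limit we use the following lemma. All lemmas are proved in the appendix.

\begin{lemma}\label{lem:compact}
Fix $\mathcal Q,\mathcal X,\mathcal Y$. The set $\mathcal K$ of triples of laws $(p_{QXY},p_{QXY'},p_{Q\tX Y})$ that can arise under (ii) and (iii) is convex and compact. Each of its points arises with $|\mathcal U|\le3|\mathcal Q||\mathcal X||\mathcal Y|$.
\end{lemma}

Consider a sequence of protocols achieving rate $R$. Along a subsequence, the law of $X_J$ converges to some $p(x)$. This limit does not depend on $p(q|x)$, so we may now choose $p(q|x)$ freely. The chain rule gives
\[ I(X^n;Y^n|Y'^nF)\le I(X^n;Q^n|Y'^nF)+I(X^n;Y^n|Z).\]
Along a further subsequence, the points of $\mathcal K$ supplied by (d) converge. Since $\delta\to0$, the limit also satisfies (i). Thus (a)--(c) give an admissible triple for the law $p(x)p(q|x)W(y|x)$ such that
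\begin{align}
R&\le H(Q|Y)-H(Q|X)+H(Y|\tX Q)-H(Y|X)\label{eq:entform}\\
&=I(X;Q|Y)+I(X;Y|Q)-I(\tX;Y|Q)\nonumber\\
&\le I(X;Q|Y)+I(X;Y|Q)-\gamma(X;Y|Q).\nonumber
\end{align}
As $p(q|x)$ was arbitrary, $R\le\Bn$.

For the cardinality bound, note that admissibility can be imposed separately for each value of $Q$. The bracket in~\eqref{eq:main} is therefore $H(X|Y)$ plus the average over $q$ of a function of $p_{X|Q=q}$. By Carath\'eodory's theorem, $|\mathcal X|+1$ values of $Q$ preserve this average and $p(x)$.

We now establish (a)--(d).

\smallskip
\noindent(a) We need a standard continuity estimate which does not depend on the alphabet of the conditioning variable.

\begin{lemma}\label{lem:cont}
Let the discrete pairs $(A,T)$ and $(A',T')$ have laws at distance $\eta$, with $A,A'$ in a finite set $\mathcal A$. Then
\[|H(A|T)-H(A'|T')|\le\eta\log|\mathcal A|+h(\eta).\]
\end{lemma}

Under $P_0$, Bob errs with probability at most $2\epsilon$, and his private randomness is independent of $S$ given $(Y^n,F)$. Fano's inequality gives
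\[H(S_0|Y^nF)\le1+2\epsilon m.\]
Under $P_1$, condition~\eqref{eq:privA} gives $I(S_0;Y^nF)\le2n\epsilon$. By Lemma~\ref{lem:cont},
\[H(S_0|Y'^nF)\ge m-2n\epsilon-\delta m-1.\]
Since $S_0-(X^n,Y'^n,F)-Y^n$ is a Markov chain,
\begin{align*}
I(X^n;Y^n|Y'^nF)&\ge I(S_0;Y^n|Y'^nF)\\
&\ge H(S_0|Y'^nF)-H(S_0|Y^nF),
\end{align*}
and (a) follows.

\smallskip
\noindent(b) We have $H(Q^n|X^nY'^nF)=nH(Q_J|X_J)$, while
\[H(Q^n|Y'^nF)\le\sum_iH(Q_i|Y'_i)\le nH(Q_J|Y'_J).\]

\smallskip
\noindent(c) By construction, $H(Y^n|X^nZ)=H(Y^n|X^nF)$ and
\[H(Y^n|Z)=H(Y^n|\tX^nZ)\le H(Y^n|\tX^nQ^nF).\]
Also, $(\tX^n,Q^n,F)$ has the same law as $(X^n,Q^n,F)$. Hence (c) is a consequence of the next lemma, which is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $(X^n,Q^n,Y^n,F)$ be as above. Let $\tX^n$ be jointly distributed with them in any way such that $(\tX^n,Q^n,F)$ has the law of $(X^n,Q^n,F)$. Then
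\begin{multline*}
H(Y^n|\tX^nQ^nF)-H(Y^n|X^nF)\\
\le n[H(Y_J|\tX_JQ_J)-H(Y_J|X_J)].
\end{multline*}
\end{lemma}

\smallskip
\noindent(d) Condition (ii) is clear, and (iii) holds by step 4. The law of $(X_J,Y'_J)$ is within $\delta$ of the law of $(X_J,Y_J)$ under $P_1$. That law is within $\delta$ of the law of $(X_J,Y_J)$ under $P_0$, because the input laws are within $\delta$ and the channel is $W$ in both cases. Appending $Q_J$ through $p(q|x)$ does not increase the distance. This proves Theorem~\ref{thm:upper}.

\section{Proof of Theorem~\ref{thm:lower}}

The choice $Q=Y^*$ in~\eqref{eq:RP} makes both terms equal to $I(X;Y|Y^*)$. So $\Brp\le2L$, and it remains to prove $C\ge L$. Fix $p(x)$ and a rate with
\[0<R<I(X;Y|Y^*)=H(Y|Y^*)-H(Y|X).\]
Then $H(Y|X)>0$, since otherwise $Y=Y^*$.

Bob will publish a hash of his output together with a hash of a second output which he never sees. Dummy messages from Bob also appear in~\cite{SW25}, where their law does not depend on Alice's input. Our dummy hash must depend on her input, because she has to decode it. However, all but $o(n)$ of its bits look uniform to her, and she can help with the others in public.

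We use two standard facts. Let $(Y^n,T^n)$ be i.i.d.\ on finite alphabets, and let $g:\mathcal Y^n\to\{0,1\}^\ell$ be a uniformly random function, independent of all other variables.
\begin{enumerate}[(H1)]
\item If $\ell\ge nH(Y|T)+n^{2/3}$, then $Y^n$ can be decoded from $(g,g(Y^n),T^n)$ with error probability $o(1)$.
\item Let $G$ be independent of $(Y^n,T^n)$, and let $D$ be any variable with at most $2^d$ values. If $\ell+d\le nH(Y|T)-n^{2/3}$, then $g(Y^n)$ is within distance $o(1)$ of being uniform and independent of $(g,T^n,G,D)$.
\end{enumerate}
These are random binning~\cite{SlW73} and the leftover hash lemma with side information~\cite{DORS08}. The margin $n^{2/3}$ is enough because, by Chebyshev's inequality, $-\log p(Y^n|T^n)$ lies within $n^{2/3}/2$ of its mean with probability $1-o(1)$.

Put $m=\lfloor nR\rfloor$ and
\begin{align*}
\ell_1&=\lfloor nH(Y|X)-n^{2/3}\rfloor,\\
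\ell_2&=\lceil nH(Y|X)+n^{2/3}\rceil.
\end{align*}
The protocol builds two public strings $M_0,M_1\in\{0,1\}^{\ell_2}$.
\begin{enumerate}
\item Alice sends $X^n$, i.i.d.\ with law $p(x)$, over the DMC. She publishes independent uniformly random functions $g:\mathcal Y^n\to\{0,1\}^{\ell_2}$ and $e:\mathcal Y^n\to\{0,1\}^m$.
\item Bob publishes the first $\ell_1$ bits of $M_0$ and $M_1$. For $M_K$ he uses the bits of $g(Y^n)$, and for $M_{\bar K}$ he uses uniform bits.
\item For $j=\ell_1+1,\dots,\ell_2$, Alice publishes two numbers $\pi_{0,j},\pi_{1,j}$. Here $\pi_{k,j}$ is the probability, for $y^n$ drawn from $W^n(\cdot|X^n)$, that bit $j$ of $g(y^n)$ is $1$ given that its earlier bits agree with $M_k$. It is rounded down to a multiple of $1/n$, and is $0$ if undefined. Bob then publishes bit $j$ of both strings. For $M_K$ he uses bit $j$ of $g(Y^n)$, and for $M_{\bar K}$ a fresh bit of mean $\pi_{\bar K,j}$.
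\item For $k=0,1$, Alice applies the decoder of (H1) to $(g,M_k,X^n)$, obtains $\hat Y^n_{(k)}$, and publishes $S_k\oplus e(\hat Y^n_{(k)})$. Bob adds $e(Y^n)$ to the message indexed by $K$ and outputs the result.
\end{enumerate}

We compare this with an ideal experiment. In it, $Y^n_{(0)}$ and $Y^n_{(1)}$ are conditionally independent outputs of $W^n$ on $X^n$, and $Y^n=Y^n_{(K)}$. The strings are $M_k=g(Y^n_{(k)})$, the numbers $\pi_{k,j}$ are computed by the same rule, and the last messages are $S_k\oplus e(Y^n_{(k)})$.

The real and ideal laws of $(S,K,X^n,Y^n,F)$ are at distance $o(1)$. Indeed, in both experiments $M_K=g(Y^n)$, and the conditional law of $M_{\bar K}$ given $(S,K,X^n,Y^n,g,e)$ depends only on $(X^n,g)$. By (H2) with $T=X$, the first $\ell_1$ bits of $M_{\bar K}$ in the two experiments can be coupled to agree with probability $1-o(1)$. Each later bit adds at most $1/n$ to the probability of disagreement, and there are $O(n^{2/3})$ such bits. Finally, by (H1), both decodings in the ideal experiment succeed with probability $1-o(1)$.

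In the ideal experiment Bob never errs, and $(S,X^n,F)$ is independent of $K$. For Alice's privacy, condition on $K=k$. Let $D$ consist of $M_{\bar k}$ and all the numbers $\pi_{0,j},\pi_{1,j}$. It has at most $2^d$ values, where
\[d=\ell_2+2(\ell_2-\ell_1)\log(n+1)=nH(Y|X)+o(n).\]
Apply (H2) to the function $e$ and the sequence $Y^n_{(\bar k)}$, with $T^n=Y^n_{(k)}$ and $G=(g,S)$. By the choice of $R$, the pad $e(Y^n_{(\bar k)})$ is within $o(1)$ of being uniform and independent of $(e,g,S,Y^n_{(k)},D)$. The pair $(Y^n,F)$ is a function of $(e,g,S_k,Y^n_{(k)},D)$ and $S_{\bar k}\oplus e(Y^n_{(\bar k)})$. It is therefore within $o(1)$ of being independent of $S_{\bar k}$.

Consequently the real protocol has error probability $o(1)$. By Lemma~\ref{lem:cont}, the left side of~\eqref{eq:privB} is $o(1)$ and the left side of~\eqref{eq:privA} is $o(n)$. Hence $R$ is achievable, which proves Theorem~\ref{thm:lower}.

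\section{Examples}\label{sec:ex}

In both examples we use the following identity, valid for $Q-X-Y$:
\begin{multline}
I(X;Q|Y)+I(X;Y|Q)\\=I(X;Y)+I(X;Q)-2I(Y;Q).\label{eq:id}
\end{multline}

\subsection{The binary symmetric channel}

\begin{proposition}\label{prop:bsc}
For the BSC with crossover probability $0<t<1/5$, we have $\Bn<\Brp$ and
\begin{equation}
h(2t\bar t)-h(t)\le C\le h\Big(\frac{t(3-5t)}{1-t}\Big)-h(t).\label{eq:bsc}
\end{equation}
\end{proposition}

Table~\ref{tab:bsc} compares the bounds. The upper bound in~\eqref{eq:bsc} uses a trivial $Q$. For small $t$, the strict improvement is obtained with a nontrivial one.

\begin{table}[tb]
\centering
\caption{Bounds on the OT capacity of the BSC, to three decimals}
\label{tab:bsc}
\begin{tabular}{c|ccc|c}
 & \multicolumn{3}{c|}{Upper bounds} & Lower bound\\
$t$ & \cite{AC13} & \cite{RP14} & \eqref{eq:bsc} & \eqref{eq:bsc}\\ \hline
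0.10 & 0.469 & 0.413 & 0.383 & 0.211\\
0.12 & 0.471 & 0.429 & 0.383 & 0.214\\
0.15 & 0.390 & 0.390 & 0.359 & 0.209\\
0.18 & 0.320 & 0.320 & 0.316 & 0.195
\end{tabular}
\end{table}

Put $\rho=1-2t$. An input bit of mean $a$ gives an output bit of mean $r=t+\rho a$. Let $\gamma_a$ be $\gamma(X;Y)$ for this pair, and define
\begin{align*}
\phi(a)&=2h(r)-h(a)-h(t),\\
\tau(a)&=\frac{a^2\rho^2}{a\rho+\bar at}+\frac{a^2t^2}{at+\bar a\rho}.
\end{align*}

\begin{lemma}\label{lem:binary}
Let $0<t\le1/3$ and $0<a<1$. For the above pair, with $Q$ constant, every admissible triple has $P(\tX=Y=1)\ge\tau(a)$.
\end{lemma}

\begin{lemma}\label{lem:opt}
Let $0<t<1/5$. The minimum of $\phi$ on $[0,1]$ is attained at some $a\in(0,1/2]$ with $\tau(a)>ar$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:bsc}]
For uniform $X$ and any $Q$, the expression~\eqref{eq:id} equals $\E\,\phi(P(X=1|Q))$. Hence $\Brp\ge\min_a\phi(a)$.

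Now let $p(q|x)$ be a BSC with crossover probability $a$. The bracket in~\eqref{eq:main} is the maximum of the right side of~\eqref{eq:entform} over admissible triples. This is concave in $p(x)$: the set $\mathcal K$ is convex, condition (i) is linear, the two positive terms are concave in the joint law, and the two negative terms are linear in $p(x)$. It is also unchanged when all bits are complemented. So it is largest for uniform $X$, which gives
\begin{equation}
\Bn\le\phi(a)-\gamma_a.\label{eq:phia}
\end{equation}
Take $a$ from Lemma~\ref{lem:opt}. Independence of $\tX$ and $Y$ would mean $P(\tX=Y=1)=ar$, which Lemma~\ref{lem:binary} excludes. Since the minimum defining $\gamma_a$ is attained, $\gamma_a>0$. Thus $\Bn<\Brp$.

For $a=1/2$, both $\tX$ and $Y$ are uniform, and
\[P(\tX\ne Y)\le1-2\tau(1/2)=\frac{t(3-5t)}{1-t}<\frac12.\]
The last inequality is equivalent to $(1-2t)(1-5t)>0$. Hence $\gamma_{1/2}\ge1-h(t(3-5t)/(1-t))$, and~\eqref{eq:phia} gives the upper bound in~\eqref{eq:bsc}. The lower bound is Theorem~\ref{thm:lower} with uniform input.
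\end{proof}

\subsection{Channels with correlated erasures}

Let the input consist of blocks $X(1),\dots,X(\ell)$ of $N$ bits each. The channel draws a set $A\subseteq\{1,\dots,\ell\}$ from a fixed law, independently of the input. It outputs $Y=(A,X(A))$, where $X(A)$ lists the blocks indexed by $A$. Let
\[\Delta=\max\E|A\setminus A'|,\]
where the maximum is over couplings in which $A'$ has the same law as $A$. The next result gives the capacity up to an additive term that does not depend on $N$.

\begin{proposition}\label{prop:erasure}
$N\Delta\le C\le\Bn\le N\Delta+H(A)$.
\end{proposition}

\begin{proof}
Take any $p(x)$, a constant $Q$, and any admissible triple. By (i), $Y'=(A',X(A'))$ with $A'$ distributed as $A$. By (ii) and (iii), $(\tX,Y')$ has the law of $(X,Y')$, so $\tX(A')=X(A')$ almost surely. Therefore
\[H(Y|\tX)\le H(A)+H(A')+N\,\E|A\setminus A'|.\]
Subtracting $H(Y|X)=H(A)$, as in~\eqref{eq:entform}, gives the upper bound.

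For the lower bound we adapt the usual erasure protocol (see~\cite{AC13}). Every coupling has $\E|A\setminus A'|=\E|A'\setminus A|$, so there is an optimal coupling which is exchangeable. Alice sends uniform inputs. For each channel use, Bob draws $A'$ given $A$ and publishes $(A_{(0)},A_{(1)})$, where $A_{(K)}=A$ and $A_{(\bar K)}=A'$. These pairs are independent of $(S,K,X^n)$.

Alice pads $S_k$ with $m$ input bits taken from the blocks in $A_{(k)}\setminus A_{(\bar k)}$, over all channel uses. She sends nothing if there are too few bits for either pad. Bob has received all of the pad for $S_K$ and none of the other, so privacy is perfect for both users. By the law of large numbers, the failure probability vanishes at every rate below $N\Delta$.
\end{proof}

Now fix $\kappa\ge2$ and index the blocks by the $\ell=2^\kappa-1$ nonzero vectors $j\in\mathbb F_2^\kappa$. Let $A=\{j:\langle v,j\rangle=1\}$ with $v$ uniform in $\mathbb F_2^\kappa$. Two distinct sets of this form have a symmetric difference of size $2^{\kappa-1}$. Thus $\Delta=2^{\kappa-2}$ and $H(A)=\kappa$.

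Each block is received with probability $1/2$. For uniform $X$ the blocks are independent, so for any $Q-X-Y$ the chain rule gives
\[I(Y;Q)\le\frac12\sum_jI\big(X(j);Q\,\big|\,(X(i))_{i<j}\big)=\frac12I(X;Q).\]
By~\eqref{eq:id}, $\Brp\ge I(X;Y)=N\ell/2$. With $N=1$ we obtain
\[2^{\kappa-2}\le C\le\Bn\le2^{\kappa-2}+\kappa,\qquad\Brp\ge2^{\kappa-1}-\tfrac12.\]
As $\kappa\to\infty$, it follows that $\Bn/C\to1$ and, in view of Theorem~\ref{thm:lower}, that $\Brp/\Bn\to2$.

\section{Discussion}

Over channels of positive OT capacity, the supremum of $\Brp/C$ is exactly $2$, and the supremum of $\Brp/\Bn$ is the same. In this worst-case sense, Theorem~\ref{thm:upper} improves on~\eqref{eq:RP} as much as any valid bound can.

The improvement is not strict for every channel, since~\eqref{eq:RP} is sometimes tight. The correction vanishes whenever some $Y'$ satisfying (i) is independent of $Y$ given $Q$, as the choice $U=(Q,Y')$ shows. We claim no better upper bound for the BSC with $1/5\le t<1/2$, or for the Z-channel studied in~\cite{RP14}. The exact OT capacities of the BSC and the Z-channel remain open.

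Theorem~\ref{thm:lower} does make progress on the Z-channel, where an input $1$ becomes $0$ with probability $t$. With uniform input it gives
\[C\ge\frac{1+t}2\,h\Big(\frac{t\bar t}{1+t}\Big)-\frac t2\,h(t).\]
At $t=0.1$ this is about $0.201$. The lower bound $\min(t,\bar t)/2$ of~\cite{RP14}, which was conjectured there to be improvable, gives $0.05$. For the BSC, the lower bound in~\eqref{eq:bsc} holds for all $t$, and its ratio to the upper bound $\min\{h(t),1-h(t)\}$ tends to $1$ as $t\to0$ and as $t\to1/2$.

Our protocol uses random functions and $O(n^{2/3})$ rounds, and it relies on both users following it. Whether the rate $L$ can be reached efficiently, or against malicious users, is not addressed here.

\appendix

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Given $U=u$, the values $q$ and $y'$ are fixed and $(X,Y)$ has some law $\sigma$. By (iii), the three conditional laws are
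\[\big(1_q\otimes\sigma,\ \ 1_q\otimes\sigma_X\otimes1_{y'},\ \ 1_q\otimes\sigma_X\otimes\sigma_Y\big),\]
where $1_q$ and $1_{y'}$ are point masses. As $(q,y',\sigma)$ varies, these triples form a compact set in an affine space of dimension less than $3|\mathcal Q||\mathcal X||\mathcal Y|$. The convex hull of this set is compact, so it contains all countable mixtures, and hence contains $\mathcal K$. Conversely, each finite mixture is realized by letting $U$ index its components. Thus $\mathcal K$ is this convex hull. Carath\'eodory's theorem gives the bound on $|\mathcal U|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Couple the pairs so that they differ with probability $\eta$, and let $E$ be the indicator that they differ. Then
\begin{align*}
H(A|T)&\le h(\eta)+H(A|T,E)\\
&\le h(\eta)+\eta\log|\mathcal A|+\bar\eta\,H(A'|T',E=0)\\
&\le h(\eta)+\eta\log|\mathcal A|+H(A'|T').
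\end{align*}
The same holds with the two pairs exchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
With the notation of~\eqref{eq:factor}, put $\mathsf a(x^n,f)=\sum_s\mathsf a(s,x^n,f)$, $\mathsf b=\mathsf b_0$, and
\[w(x^n,f)=\sum_{y^n}\mathsf b(y^n,f)W^n(y^n|x^n).\]
Then $P_0(x^n,f)=\mathsf a(x^n,f)w(x^n,f)$, and
\begin{equation}
P_0(y^n|x^n,f)=\frac{\mathsf b(y^n,f)W^n(y^n|x^n)}{w(x^n,f)}.\label{eq:post}
\end{equation}

Let $V(y|x,q)$ be the conditional law of $Y_J$ given $(\tX_J,Q_J)$, completed arbitrarily to a channel. Define
\begin{multline*}
\mu(x^n,q^n,y^n,f)\\=\mathsf a(x^n,f)\,\mathsf b(y^n,f)\prod_{i=1}^np(q_i|x_i)V(y_i|x_i,q_i).
\end{multline*}
This is the probability of the outcome $(x^n,q^n,y^n,f)$ when the protocol is run with $K=0$ on a substitute channel. On input $x$, that channel draws $q$ from $p(q|x)$ and delivers $y$ drawn from $V(y|x,q)$. Such a run may fail to terminate, but in any case $\mu$ has total mass at most $1$.

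Let $\nu$ be the law of $(\tX^n,Q^n,Y^n,F)$. By hypothesis,
\[\nu(x^n,q^n,f)=\mathsf a(x^n,f)\,w(x^n,f)\prod_ip(q_i|x_i).\]
Therefore, evaluated at $(\tX^n,Q^n,Y^n,F)$,
\begin{align}
\log\frac\nu\mu={}&\log\nu(Y^n|\tX^n,Q^n,F)-\sum_i\log V(Y_i|\tX_i,Q_i)\nonumber\\
&+\log w(\tX^n,F)-\log\mathsf b(Y^n,F).\label{eq:ratio}
\end{align}
The argument of each logarithm is positive almost surely.

Take expectations given $F=f$; these are finite sums. Given $F=f$, the sequences $\tX^n$ and $X^n$ have the same law, so we may replace $w(\tX^n,F)$ by $w(X^n,F)$. By~\eqref{eq:post}, the second line of~\eqref{eq:ratio} then becomes
\[\log W^n(Y^n|X^n)-\log P_0(Y^n|X^n,F).\]
Now average over $f$. The left side of~\eqref{eq:ratio} gives $\sum\nu\log(\nu/\mu)$, which is nonnegative because $\mu$ has mass at most $1$. Each of the four terms on the right gives a finite entropy, and we obtain
\begin{align*}
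0\le{}&-H(Y^n|\tX^nQ^nF)+nH(Y_J|\tX_JQ_J)\\
&-nH(Y_J|X_J)+H(Y^n|X^nF).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binary}]
Fix a value $u$ of positive probability, and write $c_{xy}=P(X=x,Y=y,U=u)$ and $c=\sum_{x,y}c_{xy}$. By (iii), for any real $\lambda$,
\begin{align*}
P(\tX=Y=1,U=u)&=\frac{(c_{11}+c_{10})(c_{11}+c_{01})}{c}\\
&\ge c_{11}\,\frac{c-c_{00}}{c}\ge\frac{c_{11}^2}{c_{11}+c_{00}}\\
&\ge(2\lambda-\lambda^2)c_{11}-\lambda^2c_{00},
\end{align*}
where $0/0$ is read as $0$. By (ii), $u$ determines the value $y'$ of $Y'$. Choose $\lambda=\lambda_{y'}$, where
\[\lambda_1=\frac{a\rho}{a\rho+\bar at},\qquad\lambda_0=\frac{at}{at+\bar a\rho}.\]
Since $t\le\rho$, we have $0\le\lambda_0\le\lambda_1\le1$. Put
\begin{align*}
\xi&=P(X=Y=1,Y'=0),\\
\zeta&=P(X=Y=0,Y'=1).
\end{align*}
Summing over $u$ gives
\begin{align*}
P(\tX=Y=1)\ge{}&(2\lambda_1-\lambda_1^2)(a\bar t-\xi)-\lambda_1^2\zeta\\
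&+(2\lambda_0-\lambda_0^2)\xi-\lambda_0^2(\bar a\bar t-\zeta).
\end{align*}
The right side is nonincreasing in $\xi$ and in $\zeta$. By (i), $\xi\le at$ and $\zeta\le\bar at$. At these values the right side equals $\lambda_1a\rho+\lambda_0at=\tau(a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
As $\phi(a)=\phi(\bar a)$, it is enough to minimize over $[0,1/2]$. Using $r\bar r=t\bar t+\rho^2a\bar a$, we find
\begin{align*}
\phi'(a)\ln2&=2\rho\ln\frac{\bar r}r-\ln\frac{\bar a}a,\\
\phi''(a)\ln2&=\frac{t\bar t-\rho^2a\bar a}{a\bar a\,r\bar r}.
\end{align*}

Suppose first that $\rho^2\le1/2$. Then $t\bar t=(1-\rho^2)/4\ge\rho^2a\bar a$ for all $a$. So $\phi$ is convex and is minimized at $a=1/2$. There,
\[\tau(1/2)-\frac14=\frac{(1-2t)(1-5t)}{4(1-t)}>0.\]

Suppose now that $\rho^2>1/2$, so that $t/\rho<(\sqrt2-1)/2$. Let $s$ be the smaller root of $s\bar s=t/\rho$. Then $0<s<1-1/\sqrt2<0.3$. For $a\le s^2$,
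\[\rho^2a\bar a\le\rho^2s^2=t^2/\bar s^{\,2}<2t^2<t\bar t,\]
so $\phi$ is convex on $[0,s^2]$. At $a=s^2$ we have $r=\rho s$. Since $1/\rho=1+2s\bar s$, this gives $\bar r/r=\bar s(1+2s)/s$, and
\[\frac{\phi'(s^2)\ln2}{\rho}=\ln\frac{\bar s(1+2s)^2}{1+s}-2s\bar s\ln\frac{1-s^2}{s^2}.\]
Because $\bar s(1+2s)\le1+s$, the first term is at most $\ln(1+2s)\le2s$. The subtracted term exceeds $2s\cdot0.7\ln10>2s$. Thus $\phi'(s^2)<0$, and $\phi$ is strictly decreasing on $[0,s^2]$.

Any minimizer $a\in[0,1/2]$ therefore has $s\le\sqrt a\le1/\sqrt2<\bar s$. It follows that $\sqrt a(1-\sqrt a)\ge t/\rho$, which is the same as $a\rho^2\ge r^2$. Finally, $a\rho+\bar at<r$, so
\[\tau(a)>\frac{a^2\rho^2}{r}\ge ar.\qedhere\]
\end{proof}

\end{document}
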